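\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent\emph{#1.}\ \,}{\hfill$\Box$\bigskip}
\newcommand{\scs}{\operatorname{scs}}
\newcommand{\Z}{\mathbb Z}

\title{Latin trades, homotopies to the integers\\ and smallest critical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a latin square of order $n$, and let $\scs(L)$ be the least number
of entries that determine $L$. We prove that $\scs(L)\le n^2-\frac12n^{5/3}$
whenever $n>125$. The best earlier bound had the exponent $3/2$ in place of
$5/3$. With a lower bound of Ghandehari, Hatami and Mahmoodian this shows that
the maximum of $\scs(L)$ is $n^2-\Theta(n^{5/3})$, which settles a problem of
Hatami and Qian. The proof maps a random part of $L$ into the addition table
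of the integers, where every indecomposable trade collapses to a point. We
also find the corresponding exponents for Steiner triple systems and Sudoku
squares, and answer a question of Bean and Cavenagh on trades in cyclic groups.
\end{abstract}

\section{Introduction}\label{intro}

Take a latin square $L$ of order $n$ and erase some of its entries. What is
left is a \emph{defining set} if $L$ is its only completion, and a minimal
defining set is a \emph{critical set}. Write $\scs(L)$ for the size of a
smallest critical set of $L$. Then
\[ f(L)=n^2-\scs(L) \]
is the largest number of entries that can be erased without losing $L$.

One may ask how large and how small $f(L)$ can be. The first question was
recently answered by Bean \cite{bean}, who proved Nelder's conjecture that the
least value of $\scs(L)$ is $\lfloor n^2/4\rfloor$. This paper is about the
second question. In 2005 Ghandehari, Hatami and Mahmoodian \cite{ghm} showed
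that
\begin{equation}\label{gap}
\frac{\sqrt\pi}{2}\,n^{3/2}\ \le\ \min_L f(L)\ \le\ (e+o(1))\,n^{5/3}.
\end{equation}
Hatami and Qian \cite{hq} observed that $\max_L\scs(L)$ is the teaching
dimension of the class of latin squares, in the sense of learning theory. They
obtained the same bounds for the recursive teaching dimension, and asked for
an improvement of either of the exponents $3/2$ and $5/3$
\cite[Section~3]{hq}.

Our main result (Theorem~\ref{main}) is that $f(L)\ge\frac12n^{5/3}$ for every
latin square of order $n>125$. So the minimum in \eqref{gap} has order exactly
$n^{5/3}$. We do not determine the constant factor. The erased entries can be
recovered in the simplest possible way, since at each stage some empty cell
admits only one symbol.

The idea comes from the work of Dr\'apal, H\"am\"al\"ainen and Kala \cite{dhk}
on dissections of triangles. They read an entry $(a_1,a_2,a_3)$ of a latin
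trade as an equation $a_1+a_2=a_3$. A solution turns the entries into points
of the plane, and the entries of the mate into triangles. By examining an
extreme point they confine these triangles \cite[Lemma~2.3]{dhk}, and they show
that all the triangles degenerate if every equation holds
\cite[Lemma~5.2]{dhk}; the latter fact goes back to Dr\'apal and Kepka. We use
this in the opposite direction. We choose the solution first, at random, and
then collect the entries of $L$ that satisfy it.

Here is how the exponent arises. If each entry is erased with probability
$1/q$, then an empty cell admits about $n/q^2$ wrong symbols, and this leads to
$q\approx n^{1/2}$. Suppose instead that every row, column and symbol gets one
of $q$ consecutive integers, and that we erase the entries whose equations
hold. Their proportion is again of order $1/q$, and most empty cells again
admit about $n/q^2$ wrong symbols. At an extreme point, however, a wrong symbol
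has to carry the same integer as the right one, so only about $n/q^3$ of them
remain. Once the cells over that point are filled, another point becomes
extreme. We can therefore take $q\approx n^{1/3}$.

Two further ingredients are borrowed. The cells over a single point are treated
by the random ordering argument of \cite{ghm}. Pulling a hypergraph back along
a random map is the method of random homomorphisms. Nie, Spiro and
Verstra\"ete \cite{nsv} used it, with the Ruzsa--Szemer\'edi systems \cite{rs}
as targets, to find triangle-free subsystems with $p^{1/3}n^{2-o(1)}$ triples
in the binomial random triple system of density $p$. For $p=1/n$ this is the
exponent $5/3$. A triangle-free target necessarily has vanishing density
\cite{rs}, which causes an unbounded loss. Our target contains many triangles
and has density $3/4$. It is the hexagon known from the smallest critical sets
of cyclic groups \cite{cvr} and from Strassen's degeneration of the matrix
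multiplication tensor \cite{str}.

Theorem~\ref{main} is stated in Section~\ref{notions} and proved in
Section~\ref{random}. Section~\ref{shadows} shows that it gives the right order
for almost every latin square. In Section~\ref{other} we prove that the
exponent is $5/3$ for Steiner triple systems too, while for Sudoku squares it
is $7/4$. Section~\ref{diag} contains a second, smaller application of linear
systems and extreme points, to a question on defining sets left open by Bean
and Cavenagh \cite{bc}.

\section{Basic notions}\label{notions}

Fix sets of $n$ rows, $n$ columns and $n$ symbols. A \emph{partial latin
square} of order $n$ is a set of triples $a=(a_1,a_2,a_3)$, each consisting of
a row, a column and a symbol, such that two distinct triples agree in at most
one coordinate. It is a \emph{latin square} if it has $n^2$ triples.

The \emph{shadow} of a partial latin square $U$ consists of the three sets
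$\{(a_i,a_j);$ $a\in U\}$, where $1\le i<j\le3$. A \emph{latin bitrade} is a
pair $(T^*,T^\triangle)$ of disjoint nonempty partial latin squares with the
same shadow, and $T^*$ is then called a \emph{trade}. We call $U$ \emph{free}
if no other partial latin square has the shadow of $U$. If $U'\ne U$ has that
shadow, then $(U\setminus U',U'\setminus U)$ is a bitrade. Conversely,
exchanging a trade inside $U$ for its mate preserves the shadow. Hence $U$ is
free if and only if it contains no trade, and subsets of free sets are free.

Let $W$ be a partial latin square and let $a\in W$. A symbol $s\ne a_3$ is a
\emph{rival} of $a$ in $W$ if $W$ contains triples
\[ b=(a_1,c,s)\quad\text{and}\quad d=(r,a_2,s) \]
for some column $c$ and some row $r$. Say that $U$ is \emph{peelable} if every
nonempty $W\subseteq U$ has an element without a rival in $W$. A defining set
is \emph{strong} if its empty cells can be filled one after another so that,
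each time, only one symbol is missing from both the row and the column of the
cell.

\begin{thm}\label{main}
Every partial latin square $P$ of order $n>125$ has a peelable subset with at
least $\frac12|P|\,n^{-1/3}$ elements. In particular, every latin square of
order $n>125$ has a strong defining set with at most $n^2-\frac12n^{5/3}$
entries. For all sufficiently large $n$ the constant $\frac12$ can be replaced
by $0.56$.
\end{thm}

Let $\sigma_1$, $\sigma_2$ and $\sigma_3$ assign integers to the rows, the
columns and the symbols, respectively, and write
$\sigma(a)=(\sigma_1(a_1),\sigma_2(a_2),\sigma_3(a_3))$. As in \cite{dhk}, we
call $\sigma$ a \emph{homotopy} of $U$ into $\Z$ if
\begin{equation}\label{hom}
\sigma_1(a_1)+\sigma_2(a_2)=\sigma_3(a_3)
\end{equation}
for all $a\in U$. The triples of $U$ with a given value of $\sigma(a)$ form a
\emph{fibre}.

As an example take the square on the left, with the values of $\sigma_1$ and
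$\sigma_2$ written in its margins. Let $\sigma_3$ be $2$ on $A,B$ and $1$ on
$C,D,E$.
\[
\begin{array}{|c||c|c|c|c|c|}
\hline  &1&1&0&0&0\\ \hline\hline
1&A&B&C&D&E\\ \hline
1&B&A&D&E&C\\ \hline
0&C&D&E&A&B\\ \hline
0&D&E&B&C&A\\ \hline
0&E&C&A&B&D\\ \hline
\end{array}
\qquad\qquad
\begin{array}{|c|c|c|c|c|}
\hline
A&\phantom{A}&C& & \\ \hline
 & & & & \\ \hline
C& &E&A&B\\ \hline
 & &B&C&A\\ \hline
 & &A&B&D\\ \hline
\end{array}
\]
Equation \eqref{hom} holds in the first two rows and the first two columns.
These sixteen triples form three fibres, over $(1,0,1)$, $(1,1,2)$ and
$(0,1,1)$, and each fibre is a trade. Keeping one triple of each fibre and
erasing the others gives the strong defining set on the right. It can be
completed fibre by fibre, in the order listed.

The following three lemmas explain the example.

\begin{lem}\label{basic}
Let $U$ be a subset of a latin square $L$. Then $L\setminus U$ is a defining
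set if and only if $U$ is free. Every peelable partial latin square is free,
and if $U$ is peelable, then the defining set $L\setminus U$ is strong.
\end{lem}
\begin{proof}
The completions of $L\setminus U$ are the sets $(L\setminus U)\cup U'$, where
$U'$ is a partial latin square with the shadow of $U$. This gives the first
claim. If $(T^*,T^\triangle)$ is a bitrade, $a\in T^*$ and
$(a_1,a_2,s)\in T^\triangle$, then $s$ is a rival of $a$ in $T^*$. So a
peelable set contains no trade.

Finally, let $a\in W\subseteq U$. The symbols missing from both row $a_1$ and
column $a_2$ of $L\setminus W$ are $a_3$ and the rivals of $a$ in $W$. If $U$
is peelable, then we can choose $a$ without a rival, fill its cell, and
continue with $W\setminus\{a\}$.
\end{proof}

Suppose that $\sigma$ is a homotopy of a nonempty set $W$ into $\Z$. Call
$a\in W$ \emph{extreme} if $\sigma_1(a_1)$ is as large as possible and, subject
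to that, $\sigma_2(a_2)$ is as small as possible. The extreme triples form one
fibre of $W$. The next lemma is the extreme point argument of \cite{dhk}, in a
form that does not require $W$ to be a trade.

\begin{lem}\label{corner}
Let $a\in W$ be extreme. If $b=(a_1,c,s)$ and $d=(r,a_2,s)$ belong to $W$,
then $\sigma(b)=\sigma(d)=\sigma(a)$.
\end{lem}
\begin{proof}
The choice of $a$ gives $\sigma_1(r)\le\sigma_1(a_1)$. Since $b$ lies in the
row of $a$, it also gives $\sigma_2(c)\ge\sigma_2(a_2)$. Therefore
\[
\sigma_3(s)=\sigma_1(r)+\sigma_2(a_2)\le\sigma_1(a_1)+\sigma_2(a_2)
\le\sigma_1(a_1)+\sigma_2(c)=\sigma_3(s).
\]
Both inequalities are thus equalities, and the middle term is $\sigma_3(a_3)$.
\end{proof}

\begin{lem}\label{fibres}
Let $\sigma$ be a homotopy of a partial latin square $U$ into $\Z$. If every
fibre is peelable, then $U$ is peelable.
\end{lem}
\begin{proof}
Let $W\subseteq U$ be nonempty and let $W_0$ be the set of its extreme triples.
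Then $W_0$ lies in a fibre of $U$, so some $a\in W_0$ has no rival in $W_0$.
By Lemma~\ref{corner}, a rival of $a$ in $W$ would be a rival in $W_0$.
\end{proof}

\section{Random homotopies yield defining sets}\label{random}

Throughout this section $P$ is a partial latin square of order $n$, $q$ is a
positive integer, and $h=\lfloor q/2\rfloor$. Choose each value of $\sigma_1$
and $\sigma_2$ uniformly from $\{0,\dots,q-1\}$, and each value of $\sigma_3$
uniformly from $\{h,\dots,h+q-1\}$. For each $a\in P$ choose also a number
$\tau(a)$ uniformly from $[0,1]$. All these choices are independent. With
probability one the numbers $\tau(a)$ are distinct, and we assume that they
are. Denote by $V$ the set of those $a\in P$ that satisfy \eqref{hom}.

\begin{lem}\label{hexagon}
Each $a\in P$ lies in $V$ with probability at least $3/(4q)$.
\end{lem}
\begin{proof}
Among the pairs $(x,y)\in\{0,\dots,q-1\}^2$ there are $\binom{h+1}2$ with
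$x+y<h$, and $\binom{q-h}2$ with $x+y\ge h+q$. These two numbers add up to
$\lfloor q^2/4\rfloor$. Hence at least $3q^2/4$ of the $q^3$ equally likely
values of $\sigma(a)$ satisfy \eqref{hom}.
\end{proof}

Say that a symbol $s\ne a_3$ \emph{spoils} $a\in V$ if $P$ contains triples
$b=(a_1,c,s)$ and $d=(r,a_2,s)$ such that
\[
\sigma(b)=\sigma(d)=\sigma(a),\qquad \tau(b)<\tau(a),\qquad \tau(d)<\tau(a).
\]
Let $U$ consist of the elements of $V$ that are spoiled by no symbol.

\begin{lem}\label{peel}
The set $U$ is peelable.
\end{lem}
\begin{proof}
Since $U\subseteq V$, the triple of mappings $\sigma$ is a homotopy of $U$ into
$\Z$. Let $W$ be a nonempty subset of a fibre, and choose $a\in W$ with
$\tau(a)$ as large as possible. A rival of $a$ in $W$ would spoil $a$, so there
is none. Thus every fibre is peelable, and Lemma~\ref{fibres} applies.
\end{proof}

\begin{lem}\label{size}
The expected size of $U$ is at least
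\[ \frac{3|P|}{4q}\int_0^1\Bigl(1-\frac{t^2}{q^3}\Bigr)^{n-1}dt. \]
\end{lem}
\begin{proof}
Fix $a\in P$. Condition on $\tau(a)=t$ and on a value of $\sigma(a)$ that
satisfies \eqref{hom}. A symbol $s\ne a_3$ can spoil $a$ only if $P$ contains
triples $b_s=(a_1,c_s,s)$ and $d_s=(r_s,a_2,s)$. These triples are then unique,
and $r_s\ne a_1$, $c_s\ne a_2$. Such a symbol spoils $a$ exactly when
\[
\sigma_1(r_s)=\sigma_1(a_1),\quad \sigma_2(c_s)=\sigma_2(a_2),\quad
\sigma_3(s)=\sigma_3(a_3),
\]
and both $\tau(b_s)$ and $\tau(d_s)$ are less than $t$. This event has
probability $t^2/q^3$.

Distinct symbols $s$ give distinct rows $r_s$, distinct columns $c_s$ and
distinct triples $b_s$, $d_s$. The events for distinct symbols thus depend on
disjoint sets of random variables, and so they are independent. There are at
most $n-1$ of them. Hence $a\in U$ with conditional probability at least
$(1-t^2/q^3)^{n-1}$. Integrate over $t$, use Lemma~\ref{hexagon}, and sum over
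$a\in P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $q=\lceil n^{1/3}\rceil$ and $\beta=n^{1/3}/q$. By Bernoulli's inequality
the integral in Lemma~\ref{size} is at least $1-n/(3q^3)=1-\beta^3/3$. So for
some outcome of the random choices
\[ |U|\ \ge\ \frac{3\beta-\beta^4}{4}\,|P|\,n^{-1/3}. \]
If $n>125$, then $q\ge6$ and $5/6<\beta\le1$. The function
$(3\beta-\beta^4)/4$ is concave, it exceeds $0.504$ at $5/6$, and it equals
$1/2$ at $1$. Hence $|U|\ge\frac12|P|\,n^{-1/3}$. The set $U$ is peelable by
Lemma~\ref{peel}. If $P$ is a latin square, then $P\setminus U$ is a strong
defining set by Lemma~\ref{basic}.

As $n\to\infty$ we have $\beta\to1$, and the integral tends to
$\int_0^1e^{-t^2}dt=0.7468\ldots$ Three quarters of this number is more than
$0.56$.
\end{proof}

\section{Shadows}\label{shadows}

A free set is determined by its shadow, and there are not many shadows. This
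limits the size of free sets in a typical latin square. The upper bound in
Theorem~\ref{typical} below is a variant of the counting argument of
\cite{ghm}, with a weaker constant. We give the proof because the same lemma
will serve for Sudoku squares.

Consider a bipartite graph with $N$ vertices on each side. If all its degrees
are at most $j$, then it has at most $(j!)^{N/j}$ perfect matchings, by
Br\`egman's theorem \cite{bre}. If it is $j$-regular, then it has at least
$N!\,(j/N)^N\ge(j/e)^N$ perfect matchings, by the theorem of Egorychev
\cite{ego} and Falikman \cite{fal}.

\begin{lem}\label{spread}
Let $G$ be a $k$-regular bipartite graph with $N$ vertices on each side, and
choose uniformly a proper colouring of its edges with $k$ given colours. The
probability that $u$ given edges receive prescribed colours is at most
\[ (e^2/k)^u\exp\bigl(N(1+\ln k)^2\bigr). \]
\end{lem}
\begin{proof}
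Let colour $j$ be prescribed on $u_j$ edges, and number the colours so that
$u_1\le\dots\le u_k$. We may assume that the edges prescribed for each colour
form a matching. Build a colouring by selecting the colour classes in the order
$k,k-1,\dots,1$. Class $j$ is a perfect matching of the remaining $j$-regular
graph. Hence there are at least $\prod_j(j/e)^N$ colourings, and at most
$\prod_j(j!)^{(N-u_j)/j}$ of them obey the prescription. Since
$(j/e)^j\le j!\le ej(j/e)^j$, the probability is at most
\[ \prod_{j=1}^k(ej)^{N/j}\ \prod_{j=1}^k(e/j)^{u_j}. \]
The first product is at most $\exp(N(1+\ln k)^2)$. Chebyshev's sum inequality
gives $\sum u_j\ln j\ge(u/k)\ln k!\ge u(\ln k-1)$, so the second product is at
most $(e^2/k)^u$.
\end{proof}

\begin{thm}\label{typical}
The proportion of latin squares $L$ of order $n$ that satisfy
$\frac12n^{5/3}\le f(L)\le6n^{5/3}$ tends to $1$ as $n\to\infty$.
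\end{thm}
\begin{proof}
The lower bound is Theorem~\ref{main}. Put $u=\lceil6n^{5/3}\rceil$. If the
upper bound fails, then $L$ has a free subset of size $u$, by
Lemma~\ref{basic}. Distinct free sets have distinct shadows, so there are at
most $\binom{n^2}u^3\le(en^2/u)^{3u}$ free partial latin squares of this size.
Apply Lemma~\ref{spread} to $K_{n,n}$. The probability that a uniformly chosen
latin square contains one of them is at most
\[
\Bigl(\frac{e^5n^5}{u^3}\Bigr)^u\exp\bigl(n(1+\ln n)^2\bigr).
\]
This tends to $0$ because $e^5<6^3$.
\end{proof}

The \emph{teaching dimension} $\mathrm{TD}(n)$ of the latin squares of order
$n$ is $\max_L\scs(L)$. Their \emph{recursive teaching dimension}
$\mathrm{RTD}(n)$ is at most $\mathrm{TD}(n)$, and Hatami and Qian \cite{hq}
proved that it is at least $n^2-(e+o(1))n^{5/3}$. Theorem~\ref{main} now
answers their question for both parameters.

\begin{cor}
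For all sufficiently large $n$,
\[
n^2-(e+o(1))\,n^{5/3}\ \le\ \mathrm{RTD}(n)\ \le\ \mathrm{TD}(n)\ \le\
n^2-0.56\,n^{5/3}.
\]
\end{cor}

\section{Extensions to triple systems and Sudoku squares}\label{other}

A \emph{Steiner triple system} of order $v$ is a set of $3$-element subsets
(blocks) of a $v$-element set that covers every pair exactly once. It exists if
and only if $v\equiv1,3\pmod6$, and such orders are called \emph{admissible}.
A \emph{defining set} is a set of its blocks that lies in no other system on
the same points. Call a set $U$ of blocks \emph{free} if the graph formed by
the pairs that $U$ covers has no other decomposition into triangles. As before,
the free sets are the complements of the defining sets, and their subsets are
free.

Suppose that the points are split into three classes and that each block of $U$
meets all three. Then $U$ can be read as a partial latin square. Its graph is
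tripartite, so every triangle of that graph also meets all three classes. Hence
the two meanings of the word free agree for $U$.

\begin{thm}\label{sts}
Every Steiner triple system of order $v>125$ has a defining set that omits at
least $v^{2/3}(v-1)/54$ blocks. There is a constant $\Gamma$ such that for
every admissible $v$ some system of order $v$ has no defining set that omits
more than $\Gamma v^{5/3}$ blocks.
\end{thm}
\begin{proof}
Split the points at random into three classes. A block meets all of them with
probability $2/9$. So for some splitting there are at least $v(v-1)/27$ such
blocks. They form a partial latin square of order $v$, and Theorem~\ref{main}
gives the first claim.

By Theorem~\ref{typical} there is a constant $\gamma\ge1$ such that for every
$w\ge1$ some latin square $L_w$ of order $w$ has $f(L_w)\le\gamma w^{5/3}$. Put
$\Gamma=3\gamma$. A system of order $v<100$ has fewer than $v^{5/3}$ blocks, so
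the second claim is trivial for these orders. For admissible $v\ge15$ we prove
it by induction, and we require in addition that the system has a subsystem of
order $7$. For $15\le v<100$ such a system exists by the Doyen--Wilson theorem
\cite{dw}, which embeds a system of order $u$ in one of any admissible order
$v\ge2u+1$.

For $v\ge100$ we use the standard tripling construction. Let
$u=1,0,1,0,7,3$ according as $v\equiv1,3,7,9,13,15\pmod{18}$, and put
$w=(v-u)/3$. Then $w+u$ is admissible and $15\le w+u\le 2v/5$. The system of
order $w+u$ given by induction has a subsystem of order $u$ (possibly empty, a
point or a block). Take three copies that share this subsystem and are
otherwise disjoint. Add the triples of $L_w$ on the three remaining sets of $w$
points. The result is a system of order $v$ with a subsystem of order $7$. A
free set meets $L_w$ and each of the three copies in a free set. Its size is
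therefore at most
\[
\gamma v^{5/3}+3\Gamma(2v/5)^{5/3}\le\bigl(\gamma+\tfrac23\Gamma\bigr)v^{5/3}
=\Gamma v^{5/3}.
\]
This completes the induction.
\end{proof}

Now let $n=m^2$. Divide the rows into $m$ \emph{bands} and the columns into $m$
\emph{stacks}, each of size $m$. A band and a stack meet in a \emph{box}. A
\emph{Sudoku square} is a latin square in which every box contains every
symbol. A \emph{puzzle} for it is a subset that lies in no other Sudoku square.
The boxes change the exponent.

\begin{thm}\label{sudoku}
Every Sudoku square of order $n=m^2$ has a puzzle with at least $\frac16n^{7/4}$
empty cells. For all sufficiently large $m$ there is a Sudoku square of order
$n$ all of whose puzzles have at most $8n^{7/4}$ empty cells.
\end{thm}
\begin{proof}
Let $L$ be a Sudoku square. Choose $\sigma$ and define $V$ as in
Section~\ref{random}, with $P=L$ and $q=\lceil2\sqrt m\,\rceil\le3n^{1/4}$. For
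$a\in L$ and $s\ne a_3$ let $b$, $d$ and $g$ be the triples of $L$ with symbol
$s$ in the row, the column and the box of $a$, respectively. This time say that
$s$ \emph{spoils} $a\in V$ if $\sigma(b)=\sigma(d)=\sigma(a)$ and $g\in V$. Let
$U$ be the set of unspoiled elements of $V$.

Let $W\subseteq U$ be nonempty and let $a\in W$ be extreme. If some $s\ne a_3$
were missing from the row, the column and the box of $a$ in $L\setminus W$,
then $b,d,g\in W$, and $s$ would spoil $a$ by Lemma~\ref{corner}. So the cell
of $a$ is forced. By induction $L\setminus U$ is a puzzle.

Condition on a value of $\sigma(a)$ with $a\in V$. The event
$\sigma(b)=\sigma(d)=\sigma(a)$ has probability $q^{-3}$. There are $2(m-1)$
symbols $s$ for which $g\in\{b,d\}$. For any other $s$, the row of $g$ differs
from the rows of $b$ and $d$, because all three triples have the same symbol.
Once all other values of $\sigma$ are known, at most one value of $\sigma_1$ on
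that row puts $g$ into $V$. Hence $a$ is spoiled with probability at most
$2m/q^3+n/q^4\le\frac14+\frac1{16}$. By Lemma~\ref{hexagon} the expected size
of $U$ is at least $\frac{11}{16}\cdot\frac3{4q}\,n^2>\frac16n^{7/4}$.

For the second claim we build a random Sudoku square in two stages. Divide the
symbols into $m$ groups of size $m$. For each band and each group choose,
uniformly and independently, a latin square of order $m$ that assigns a row of
the band to every pair consisting of a symbol of the group and a stack. In this
way each symbol gets one row in each box and one stack in each row, and each
row gets $m$ symbols in each stack. Every stack thus determines an $m$-regular
bipartite graph between the $n$ rows and the $n$ symbols. In the second stage
colour the edges of this graph properly with the $m$ columns of the stack,
uniformly and independently for each stack. The result is a Sudoku square $L$.

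Let $U$ be a set of $u$ triples that lies in some Sudoku square. The event
$U\subseteq L$ prescribes $u$ distinct cells in the $m^2$ squares of the first
stage, and then the colours of $u$ distinct edges in the $m$ graphs of the
second stage. By Lemma~\ref{spread} its probability is at most
\[ (e^2/m)^{2u}\exp\bigl(2m^3(1+\ln m)^2\bigr). \]
Extend the shadow of $U$ by the set of pairs (box, symbol) that occur in $U$.
Two subsets of Sudoku squares with the same extended shadow can be exchanged
for each other. So if $U$ is the set of triples omitted from some puzzle, then
it is determined by its extended shadow. Hence at most $(en^2/u)^{4u}$ such
sets have size $u$. The probability that $L$ contains one of them is at most
\[
\Bigl(\frac{e^8n^7}{u^4}\Bigr)^u\exp\bigl(2n^{3/2}(1+\ln m)^2\bigr).
\]
For $u=\lceil8n^{7/4}\rceil$ this tends to $0$, because $e^8<8^4$. So some $L$
has no puzzle with exactly $u$ empty cells. It then has none with more, since
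adding entries of $L$ to a puzzle gives a puzzle.
\end{proof}

\section{Diagonals}\label{diag}

Let $B_n=\{(r,c,r+c);$ $r,c\in\Z_n\}$. Its $i$th \emph{diagonal} consists of
the triples with $c-r=i$. Bean and Cavenagh \cite{bc} studied defining sets
that meet every trade many times. For $1<x<n$ let $Q$ be obtained from $B_n$ by
deleting $\lceil n/x\rceil-1$ consecutive diagonals. They asked whether, for
odd $n$, every trade in $B_n$ meets $Q$ in $\Omega(\log x)$ triples
\cite[Section~6]{bc}.

Some restriction on $n$ is needed. If $p$ is the least prime divisor of $n$,
then two rows of the subgroup of order $p$ form a trade of size $2p$. We show
that small prime divisors are the only obstacle. The proof combines an extreme
point argument with a determinant estimate, as used by Dr\'apal and Kepka
\cite{dk} for the size of the whole trade.

\begin{thm}\label{band}
Let $n\ge2$ have least prime divisor $p$, and let $Z$ be the union of $w\ge1$
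consecutive diagonals of $B_n$. Every trade in $B_n$ has at least
$\log_2\min\{p,\,n/(2w)\}$ triples outside $Z$.
\end{thm}
\begin{proof}
Let $(T^*,T^\triangle)$ be a bitrade with $T^*\subseteq B_n$. For $a\in T^*$
take $(a_1,a_2,s)\in T^\triangle$ and put
\[ \lambda a=(a_1,s-a_1,s),\qquad \mu a=(s-a_2,a_2,s). \]
Then $\lambda$ and $\mu$ are permutations of $T^*$. Let $O$ be an orbit of the
group they generate. The arcs $a\to\lambda a$ and $a\to\mu a$ make $O$ a
strongly connected digraph. Put $E=O\setminus Z$. It suffices to bound $|E|$
from below. If $E=O$, translate $Z$ so that it meets $O$; this makes $E$
smaller. So we may assume that $E\ne O$.

For a real function $y$ on $O$ put
$\Delta y(a)=2y(a)-y(\lambda a)-y(\mu a)$. Let $D$ be the principal minor of
$\Delta$ on $E$, with $D=1$ if $E$ is empty. By the directed matrix-tree
theorem, $D$ counts the ways to choose one outgoing arc at each element of $E$
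without forming a cycle. Thus $1\le D\le2^{|E|}$.

Let $Z$ consist of the diagonals $i,\dots,i+w-1$, and let $y(a)$ be the residue
of $a_2-a_1-i$ in $\{0,\dots,n-1\}$. The formulas for $\lambda$ and $\mu$ show
that $\Delta y=ng$ with $g$ integer valued, and that $y(\lambda a)\ne y(a)$.
Since $D\ne0$, there is a unique function $z$ that vanishes outside $E$ and
satisfies $\Delta z=g$ on $E$. By Cramer's rule $Dz$ is integer valued.

Put $h=y-nz$. On $E$ we have $\Delta h=0$, so a maximum or a minimum of $h$
at $a\in E$ is also attained at $\lambda a$ and $\mu a$. Both extremes are
therefore attained outside $E$, where $0\le h=y<w$. Hence $|\Delta h|<2w$
everywhere. On the other hand, the values of $\Delta h=n(g-\Delta z)$ are
integer multiples of $n/D$. So either $D>n/(2w)$, or $\Delta h=0$ on all of
$O$. In the latter case $h$ is constant, by the same argument about its
maximum. Then $n$ divides $D(y(\lambda a)-y(a))$, although it does not divide
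$y(\lambda a)-y(a)$. So $D$ and $n$ have a common prime divisor, and $D\ge p$.
In both cases $2^{|E|}\ge\min\{p,n/(2w)\}$.
\end{proof}

Every trade thus meets $Q$ at least $\log_2\min\{p,x/2\}$ times. For prime $n$
this is $\log_2x-1$, which is a bound of the order asked for in \cite{bc}.

\medskip
Two questions about the main theorem remain.

\noindent (1) Does $f(L)/n^{5/3}$ converge in probability for a uniformly
chosen latin square $L$, and does $\min_Lf(L)/n^{5/3}$ have the same limit?

\noindent (2) Is the corresponding exponent for latin hypercubes of dimension
$d\ge3$ equal to $d-1/(d+1)$?

\end{document}
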